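\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bom}{\boldsymbol{\omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Self-similar sets which are not tube-null}
\author{Claude}
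\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $d\ge2$ and $d-1<s<d$ there are self-similar sets of
dimension $s$ in $\R^d$ which are not tube-null. This follows from a projection
theorem with no exceptional directions. If the similarity dimension exceeds $k$
and the contraction ratios are small, then for almost all translation vectors
\emph{every} $k$-dimensional projection of the natural measure has a H\"older
continuous density. The orthogonal parts are arbitrary, and the H\"older exponent
is asymptotically optimal. We also show that a planar self-similar set with dense
rotations and dimension close to $2$ may have projections of zero length. The
proof adapts the blocking argument used in \cite{AJJRS} for fractal percolation.
\end{abstract}

\maketitle

\section{Introduction, notation and results}

\subsection{Tube-null sets}

A set is tube-null if it can be covered by tubes whose cross-sections have
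arbitrarily small total area. Throughout, $d\ge2$.

\begin{definition}
A \textbf{tube} of width $w$ is the open $w$-neighbourhood of a line in $\R^d$. A
set $E\subset\R^d$ is \textbf{tube-null} if for every $\eps>0$ it is covered by
countably many tubes whose widths satisfy $\sum_j w_j^{d-1}<\eps$.
\end{definition}

The notion comes from the localisation problem for the Fourier transform. Carbery,
Soria and Vargas \cite{CSV} proved that for every tube-null subset $E$ of the unit
ball there is an $L^2$ function, vanishing on the ball, whose spherical Fourier
means diverge on $E$. They also showed that sets of $\sigma$-finite
$\HH^{d-1}$-measure are tube-null, and gave rotationally symmetric sets of
dimension larger than $d-\frac12$ which are not. By a random construction related
to fractal percolation, Shmerkin and Suomala \cite{SSu} found sets which are not
tube-null in every dimension between $d-1$ and $d$.

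For self-similar sets, the known answers point the other way. Harangi \cite{H}
proved that the Koch curve is tube-null. Py\"or\"al\"a, Shmerkin, Suomala and Wu
\cite{PSSW} proved the same for the Sierpi\'nski carpet, and in fact for every
proper closed subset of the torus which is invariant under multiplication by an
integer $b\ge2$. Their work leaves two questions open.
\begin{enumerate}
\item Is there a self-similar set of dimension less than $d$ which is not
tube-null?
\item Do dense rotations prevent a self-similar set of dimension larger than $d-1$
from being tube-null?
\end{enumerate}
To the best of our knowledge neither has been answered since. We show that the
answer to the first is yes, in the whole possible range of dimensions, and that
the answer to the second is no.

A set is not tube-null if it carries a probability measure $\mu$ with
\begin{equation}\label{tubebound}
\mu(T)\le Cw^{d-1}\quad\text{for all tubes $T$ of width $w$}.
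\end{equation}
This says that the projections of $\mu$ onto \emph{all} hyperplanes have uniformly
\emph{bounded} densities. We are thus led to a problem on projections.

\subsection{Self-similar sets and their projections}

Fix linear similarities $A_i=r_iO_i$, $i=1,\dots,N$, where $0<r_i<1$ and $O_i$ is
orthogonal. The \textbf{similarity dimension} $s$ is defined by $\sum_ir_i^s=1$,
and we set $p_i=r_i^s$. For $t=(t_1,\dots,t_N)\in(\R^d)^N$ let $f_i(x)=A_ix+t_i$.
The self-similar set $K_t$ and its \textbf{natural measure} $\mu_t$ are the unique
non-empty compact set and Borel probability measure with
\[
K_t=\bigcup_{i=1}^Nf_i(K_t),\qquad \mu_t=\sum_{i=1}^Np_i\,f_i\mu_t .
\]
If the union is disjoint, the \textbf{strong separation condition} holds, and then
$K_t$ has Hausdorff dimension $s$. The system has \textbf{dense rotations} if the
closed group generated by the $O_i$ contains $SO(d)$.

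For $1\le k<d$, let $\Proj_k$ be the compact set of linear maps
$\Pi\colon\R^d\to\R^k$ with $\Pi\Pi^T=\mathrm{Id}$. These are the orthogonal
projections onto $k$-dimensional subspaces, written in orthonormal coordinates.

By the Marstrand--Mattila theorem, a Borel set of dimension larger than $k$ has
projections of positive measure for almost all $\Pi\in\Proj_k$. Much work has gone
into removing the exceptional projections for self-similar sets; see \cite{F3} for
a survey. With dense rotations there are no exceptions for the \emph{dimension} of
the projection \cite{PSh,HS}. For planar self-similar sets of dimension larger
than $1$, the directions with a projection of zero length form a set of Hausdorff
dimension zero \cite{SSo}. Rapaport \cite{R} showed that a planar self-similar
\emph{measure} of dimension larger than $1$ with dense rotations may have singular
projections.

The strongest results covering all projections are recent. Algom, Rodriguez Hertz
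and Wang \cite{ARW} obtain regularity of prescribed projections when the rotations
have a sufficiently strong spectral gap. Jin and Sahlsten prove that all
projections are absolutely continuous when the rotations are dense and $d\ge3$
\cite{JS1}, and under Diophantine conditions in the plane \cite{JS2}. These
results do not give \eqref{tubebound} for a set of dimension less than $d$. The
usual route to bounded densities passes through $L^2$ Sobolev estimates and needs
dimension larger than $2k$, see \cite{PS,M}. For $k=d-1$ this is impossible.

For fractal percolation, on the other hand, all projections contain intervals
\cite{RS}, and they have H\"older continuous densities away from the coordinate
directions \cite{PR}. The proofs use the independent randomness attached to each
square. We show that a typical self-similar set behaves in the same way, although
it depends on finitely many parameters only. Typical is meant in the sense of
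Falconer \cite{F1}: the linear parts are fixed and the translations vary. For
interior points of the attractor itself in this setting, see \cite{FF}.

\subsection{Statement of results}

For non-integer $\alpha>0$, let $C^\alpha(\R^k)$ be the usual H\"older space. Our
main result is the following.

\begin{theorem}\label{allprojections}
Let $1\le k<d$ and $\sigma>k$, and let $0<\alpha<\frac{\sigma-k}2$ be a
non-integer. There is $r=r(d,k,\sigma,\alpha)>0$ with the following property.
Suppose that $r_i\le r$ for all $i$ and that $s\ge\sigma$. Then for Lebesgue
almost all $t\in(\R^d)^N$ there is a continuous function $F$ on
$\Proj_k\times\R^k$ such that $F(\Pi,\cdot)$ is the density of $\Pi\mu_t$ for
every $\Pi\in\Proj_k$, and
\[
\sup_{\Pi\in\Proj_k}\|F(\Pi,\cdot)\|_{C^\alpha}<\infty .
\]
In particular, $\Pi(K_t)$ is the closure of its interior for every
$\Pi\in\Proj_k$.
\end{theorem}

No separation is assumed, and the orthogonal parts may be trivial.

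\begin{remark}
If $s<d$, the conclusion cannot hold with $\alpha>\frac{s-k}2$. Indeed, it bounds
the projections uniformly in the $L^2$ Sobolev space of any order $a<\alpha$.
Integrating over $\Pi$ shows that $\mu_t$ has finite $(k+2a)$-energy as long as
$k+2a<d$, see \cite{M}, and this forces $k+2a\le s$.

Some restriction on the ratios is also needed, and it must depend on $\sigma$.
Take $d=2$, $O_i=\mathrm{Id}$ and $r_i=r$ with $(N-1)r<1<Nr$. Then $s>1$. However,
for every $t$ some projection identifies $f_1$ with $f_2$, and the projected set
then has dimension less than $1$.
\end{remark}

Taking $k=d-1$ answers the first question.

\begin{corollary}\label{tubes}
Let $d-1<s<d$. If the similarity dimension is $s$ and the ratios are small enough
in terms of $d$ and $s$, then for almost all $t$ the measure $\mu_t$ satisfies
\eqref{tubebound} and $K_t$ is not tube-null.

In particular, there are self-similar sets of Hausdorff dimension $s$ which
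satisfy the strong separation condition and are not tube-null. They may be chosen
without rotations, or with dense rotations.
\end{corollary}

The range of $s$ is sharp, since a strongly separated self-similar set of
dimension at most $d-1$ has finite $\HH^{d-1}$-measure and is therefore tube-null.

The link between bounded densities and the Hausdorff measure of slices goes back
to Kempton \cite{K}. Here it gives a statement about every slice.

\begin{corollary}\label{slices}
Let $t$ and $F$ be as in Theorem~\ref{allprojections}, and assume the strong
separation condition. There is $C\ge1$ such that for all $\Pi\in\Proj_k$ and
$y\in\R^k$,
\[
C^{-1}F(\Pi,y)\le\HH^{s-k}\bigl(K_t\cap\Pi^{-1}(y)\bigr)\le CF(\Pi,y).
\]
\end{corollary}

The exceptional translations cannot be removed. The first part of the next theorem
answers the second question.

\begin{theorem}\label{exceptions}
\textup{(i)} For every $\eps>0$ there is a planar self-similar set of dimension
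larger than $2-\eps$, with dense rotations and strong separation, whose projection
has zero length in a residual set of directions. In particular, it is tube-null.

\textup{(ii)} If $b\ge2$ is an integer, $N<b^d$ and $A_i=b^{-1}\mathrm{Id}$ for
all $i$, then $K_t$ is tube-null for a residual set of $t$.
\end{theorem}

Part (i) is elementary. It applies to sets the resonance mechanism which was used
for measures in \cite{NPS,R}. Part (ii) is a consequence of \cite{PSSW}. We do not
know an explicit translation vector for which Corollary~\ref{tubes} holds.

\subsection{Method, notation and organization}

The main idea comes from the work of Arhosalo, J\"arvenp\"a\"a, J\"arvenp\"a\"a,
Rams and Shmerkin on visible parts \cite{AJJRS}. They inspect the squares along a
line one at a time. Whatever has been seen so far, a \emph{block} has a definite
chance of appearing next, and a single block makes all that lies behind it
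irrelevant. The resulting tail bound is strong enough for a union bound over all
lines.

We choose $t$ at random and inspect the letters of a coding sequence one at a
time. A block is now a letter $a$ for which $t_a$ is essentially undetermined by
the information gathered so far. After a block, the position of the coded point is
spread out, whatever the later letters are. Conditioning on $q$ points reveals
only $qd$ linear functionals of $t$, and these can spoil only boundedly many
letters. This replaces the independence available in \cite{AJJRS}. The use of
conditional variances to bound moments is Berman's method of local nondeterminism
\cite{B}. Higher moments for attractors with independent perturbations of all
cylinders were studied in \cite{F2}.

Let $\Sigma=\{1,\dots,N\}^\N$ and let $\nu$ be the product measure on $\Sigma$
with weights $p_i$. We write $\omega|n$ for the first $n$ letters of $\omega$. For
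a finite word $u=u_1\cdots u_n$ put $A_u=A_{u_1}\cdots A_{u_n}$, and define $O_u$,
$f_u$, $r_u$ and $p_u$ in the same way. Then $\mu_t$ is the image of $\nu$ under
\[
x_t(\omega)=\sum_{n=0}^\infty A_{\omega|n}\,t_{\omega_{n+1}} .
\]
Let $H=(\R^d)^N$, with Euclidean norm $\|\cdot\|$. Let $E_a\colon\R^d\to H$ be the
inclusion of the $a$-th factor, and write $z_a=E_a^Tz$. For a finite or infinite
word $u$, define $U_u\colon\R^d\to H$ by
\[
U_u\xi=\sum_{0\le n<|u|}E_{u_{n+1}}A_{u|n}^T\,\xi .
\]
Thus
\begin{equation}\label{duality}
\xi\cdot x_t(\omega)=\langle U_\omega\xi,t\rangle
\qquad\text{for all }\xi\in\R^d,\ \omega\in\Sigma .
\end{equation}

We now fix the constants. Given $d,k,\sigma,\alpha$, choose $\alpha'$, $\gamma$,
$\gamma'$ with
\[
\alpha<\alpha'<\tfrac12(\gamma-k),\qquad\gamma<\gamma'<\sigma,
\]
and then an even integer $q$ with
\begin{equation}\label{choiceq}
q(\alpha'-\alpha)\ge(k+1+\alpha)(kd+k)+1 .
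\end{equation}
Put $\kappa=1/(48q)$ and $M=qd\kappa^{-2}+q$. Finally, choose $r>0$ so small that
\begin{equation}\label{choicer}
r\le\frac1{64q},\qquad Mr^{\sigma-\gamma'}\le\frac12,\qquad
r^{(\gamma'-\gamma)/2}\le\frac12 .
\end{equation}
In Sections~\ref{lemmas} and~\ref{projections} we assume $r_i\le r$ and
$s\ge\sigma$. Then $p_a\le r_a^\sigma$, so every set $S$ of at most $M$ letters
satisfies
\begin{equation}\label{smallset}
\sum_{a\in S}p_ar_a^{-\gamma}\le\sum_{a\in S}p_ar_a^{-\gamma'}\le\frac12 .
\end{equation}
Constants in the $O(\cdot)$ notation depend only on $d,k,\sigma,\alpha$, unless a
subscript indicates otherwise.

Section~\ref{lemmas} contains the estimates on blocks.
Theorem~\ref{allprojections} is proved in Section~\ref{projections}, and the
remaining results in Section~\ref{applications}.

\section{Technical lemmas}\label{lemmas}

Let $L$ be a linear subspace of $H$ and $Q_L$ the orthogonal projection onto it.
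We say that a letter $a$ is \textbf{shadowed} by $L$ if the operator norm of
$E_a^TQ_L$ exceeds $\kappa$. If $a$ is not shadowed by $L$, then
\begin{equation}\label{unshadowed}
|z_a|\le\kappa\|z\|\ \text{ for }z\in L,\qquad
\dist(E_a\eta,L)\ge(1-\kappa)|\eta|\ \text{ for }\eta\in\R^d .
\end{equation}

\begin{lemma}\label{fewshadowed}
A subspace $L$ shadows at most $\kappa^{-2}\dim L$ letters.
\end{lemma}

\begin{proof}
The operator norm is at most the Hilbert--Schmidt norm, and
\[
\sum_a\|E_a^TQ_L\|_{\mathrm{HS}}^2=\|Q_L\|_{\mathrm{HS}}^2=\dim L .\qedhere
\]
\end{proof}

For $\omega\in\Sigma$ define
\[
\tau(\omega,L)=\min_{|\xi|=1}\dist(U_\omega\xi,L).
\]
By \eqref{duality}, this measures how much freedom is left in $x_t(\omega)$ when
$Q_Lt$ is known. The next lemma shows that it is rarely small.

\begin{lemma}\label{firstblock}
If $\dim L\le(q-1)d$, then
\[
\int\tau(\omega,L)^{-\gamma}\,d\nu(\omega)\le2^{\gamma+1}.
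\]
\end{lemma}

\begin{proof}
For a finite word $u$, let $L_u=L+U_u(\R^d)$. This space has dimension at most
$qd$. Call a letter $a$ a \textbf{block} after $u$ if it is not shadowed by $L_u$.

Suppose that $\omega$ begins with $ua$, where $a$ is a block after $u$. For
$|\xi|=1$ we have
\[
U_\omega\xi=U_u\xi+E_aA_u^T\xi+R,\qquad\|R\|\le r_u\frac r{1-r}.
\]
Since $U_u\xi\in L_u$ and $L\subset L_u$, it follows from \eqref{unshadowed} that
\begin{equation}\label{blockeffect}
\tau(\omega,L)\ge r_u\Bigl(1-\kappa-\frac r{1-r}\Bigr)\ge\frac{r_u}2 .
\end{equation}

Let $\mathcal W_n$ be the set of words of length $n$ in which no letter is a block
after the word preceding it. By Lemma~\ref{fewshadowed}, a word of $\mathcal W_n$
has at most $M$ extensions in $\mathcal W_{n+1}$. Hence \eqref{smallset} gives
\[
\sum_{u\in\mathcal W_n}p_ur_u^{-\gamma}\le2^{-n}.
\]
In particular, $\nu$-almost every $\omega$ contains a block. Applying
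\eqref{blockeffect} to the first one, we obtain
\[
\int\tau(\omega,L)^{-\gamma}\,d\nu(\omega)
\le2^\gamma\sum_{n=0}^\infty\sum_{u\in\mathcal W_n}p_ur_u^{-\gamma}
\le2^{\gamma+1}.\qedhere
\]
\end{proof}

Lemma~\ref{firstblock} will bound the moments of the projected measures. To gain
smoothness, we also need to know that $q$ coded points seldom satisfy an
approximate linear relation involving all of them. We call
$\bom=(\omega^1,\dots,\omega^q)\in\Sigma^q$ \textbf{$\rho$-degenerate} if there
are $\xi_1,\dots,\xi_q\in\R^d$ with
\begin{equation}\label{degenerate}
\tfrac12\le|\xi_j|\le2\ \text{ for all }j,\qquad
\Bigl\|\sum_{j=1}^qU_{\omega^j}\xi_j\Bigr\|\le\rho .
\end{equation}
The set $D_\rho$ of such $\bom$ is closed.

\begin{lemma}\label{raredegenerate}
For $0<\rho\le\frac1{16}$ we have $\nu^q(D_\rho)=O(\rho^{q\gamma/2})$.
\end{lemma}

We reveal the $q$ sequences together, from large scales to small ones. A
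\textbf{step} is a pair $e=(j,n)$ with $1\le j\le q$ and $n\ge0$. Its
\textbf{size} is $\rho_e=r_{\omega^j|n}$ and its \textbf{letter} is
$a_e=\omega^j_{n+1}$.

At any moment we know initial words $u^1,\dots,u^q$ of the sequences, all empty at
the start. The $q$ steps $(j,|u^j|)$ are called \textbf{pending}. We perform the
pending step of largest size, taking the least $j$ in case of a tie, by revealing
its letter. In this way every step is eventually performed, and the sizes do not
increase. The choice of the next step depends only on letters already revealed.
Under $\nu^q$, each new letter therefore has law $(p_a)$ and is independent of the
past.

Let $u^1,\dots,u^q$ be the words known just before the step $e$ is performed, and
put
\[
L_e=U_{u^1}(\R^d)+\dots+U_{u^q}(\R^d).
\]
Let $S_e$ consist of the letters shadowed by $L_e$, together with the last letters
of those $u^j$ which are non-empty. The set $S_e$ is determined by the past, and
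it has at most $M$ elements by Lemma~\ref{fewshadowed}. We say that $e$ is
\textbf{free} if $a_e\notin S_e$, and \textbf{bound} otherwise.

The following two claims show that, in a degenerate tuple, every large free step
has to be paid for by a bound step of its own.

\smallskip

\noindent\textbf{Claim 1.} Let $\bom\in D_\rho$, and let $e$ be a free step with
$\rho_e\ge16\rho$. Then there is a step $e'$, performed after $e$, with
$a_{e'}=a_e$ and $\rho_{e'}\ge\rho_e/(8q)$.

\begin{proof}[Proof of Claim 1]
Take $\xi_j$ as in \eqref{degenerate}. For a step $h=(j,n)$ let
$\eta_h=A_{\omega^j|n}^T\xi_j$, so that $\frac12\rho_h\le|\eta_h|\le2\rho_h$. Then
\[
Z:=\sum_{j=1}^qU_{\omega^j}\xi_j=\sum_hE_{a_h}\eta_h,\qquad
\|Z\|\le\rho\le\frac{\rho_e}{16}.
\]
Consider the moment just before $e$ is performed, and write $Z=W+Y+R$. Here $W$ is
the sum over the steps already performed, $Y$ is the sum over the pending steps,
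and $R$ is the rest. Note that $W\in L_e$. All pending steps have size at most
$\rho_e$, so by \eqref{choicer}
\[
\|Y\|\le2q\rho_e,\qquad\|R\|\le2q\rho_e\frac r{1-r}\le\frac{\rho_e}{16}.
\]
It follows that $\|W\|\le3q\rho_e$.

Let $a=a_e$. Since $e$ is free, $a$ is not shadowed by $L_e$, and
\eqref{unshadowed} gives $|W_a|\le3q\kappa\rho_e=\rho_e/16$. Therefore
\[
|Y_a|\le|Z_a|+|W_a|+|R_a|\le\tfrac3{16}\rho_e .
\]
Now $Y_a$ is the sum of $\eta_h$ over the pending steps $h$ with letter $a$. One
of them is $e$, and $|\eta_e|\ge\frac12\rho_e$. The other terms thus have total
length at least $\frac5{16}\rho_e$. There are fewer than $q$ of them, so one comes
from a step $e'$ with $2\rho_{e'}\ge5\rho_e/(16q)$. This step has the required
properties.
\end{proof}

\noindent\textbf{Claim 2.} Each step $e'$ given by Claim 1 is bound, and the map
$e\mapsto e'$ is injective.

\begin{proof}[Proof of Claim 2]
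Let $e=(j,n)$. The step $(j,n+1)$ has size at most $r\rho_e<\rho_e/(8q)$, so it is
performed after $e'$. Hence $a_e$ remains the last known letter of $\omega^j$ from
the time $e$ is performed until after $e'$ is performed. Consequently, every step
with letter $a_e$ which comes after $e$, and not later than $e'$, is bound. This
applies to $e'$ itself. It would also apply to the later of two free steps with
the same image, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{raredegenerate}]
Put $\rho'=2\rho/q$, let $\ell$ be the largest integer with $r^\ell\ge\rho'$, and
let $n_0=q(\ell+1)$. There are at most $n_0$ steps of size at least $\rho'$, so
all of them are among the first $n_0$ steps performed. Let $B_n$ be the product of
$r_{a_e}$ over the bound steps $e$ among the first $n$ steps, with $B_0=1$.

Suppose that $\bom\in D_\rho$, and let $\mathcal E$ be the set of steps of size at
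least $16\rho$. For each $j$, the product of $r_{a_e}$ over the steps
$(j,n)\in\mathcal E$ is the first of the numbers $r_{\omega^j|n}$ which is less
than $16\rho$. Thus
\[
\prod_{e\in\mathcal E}r_{a_e}\le(16\rho)^q .
\]
The product over the bound steps of $\mathcal E$ is at least $B_{n_0}$. So is the
product over the free steps of $\mathcal E$, because the two claims match these
injectively with bound steps which have the same letters and size at least
$\rho'$. We conclude that
\begin{equation}\label{manybound}
B_{n_0}\le(16\rho)^{q/2}\qquad\text{on }D_\rho .
\end{equation}

If $e$ is the $(n+1)$-st step, then by \eqref{smallset} the conditional
expectation of $(B_{n+1}/B_n)^{-\gamma'}$, given the first $n$ steps, is at most
\[
1+\sum_{a\in S_e}p_ar_a^{-\gamma'}\le2 .
\]
Hence $\int B_{n_0}^{-\gamma'}\,d\nu^q\le2^{n_0}$. The last condition in
\eqref{choicer} gives
\[
2^{n_0}\le2^qr^{-q\ell(\gamma'-\gamma)/2}\le2^q(\rho')^{-q(\gamma'-\gamma)/2}.
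\]
By \eqref{manybound} and Markov's inequality,
\[
\nu^q(D_\rho)\le2^q(\rho')^{-q(\gamma'-\gamma)/2}(16\rho)^{q\gamma'/2}
=O(\rho^{q\gamma/2}).\qedhere
\]
\end{proof}

\section{Projections of typical self-similar measures}\label{projections}

Let $t$ be a standard Gaussian vector in $H$, and denote its law by $\PP$ and
expectation by $\EE$. As $\PP$ and Lebesgue measure have the same null sets, it
suffices to prove Theorem~\ref{allprojections} for $\PP$-almost all $t$.

Fix a real even Schwartz function $\varphi$ on $\R^k$ with $\widehat\varphi=1$ on
$\{|\zeta|\le1\}$ and $\widehat\varphi=0$ on $\{|\zeta|\ge2\}$. Define $\psi$ by
$\widehat\psi(\zeta)=\widehat\varphi(\zeta)-\widehat\varphi(2\zeta)$, so that
$\widehat\psi$ is supported in $\{\frac12\le|\zeta|\le2\}$. Write
$\psi_\delta(y)=\delta^{-k}\psi(y/\delta)$ and
\[
g_\delta(\Pi,y)=(\psi_\delta*\Pi\mu_t)(y)
=\int\psi_\delta\bigl(y-\Pi x_t(\omega)\bigr)\,d\nu(\omega).
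\]
In the sense of distributions,
\begin{equation}\label{LP}
\Pi\mu_t=\varphi*\Pi\mu_t+\sum_{n=1}^\infty g_{2^{-n}}(\Pi,\cdot).
\end{equation}
We first consider a single pair $(\Pi,y)$.

\begin{proposition}\label{moment}
For all small $\delta>0$, uniformly in $\Pi\in\Proj_k$ and $y\in\R^k$,
\[
\EE\bigl(g_\delta(\Pi,y)^q\bigr)=O(\delta^{q\alpha'}).
\]
\end{proposition}

\begin{proof}
For $\bom\in\Sigma^q$ put $X_j=\Pi x_t(\omega^j)$ and
\[
J(\bom)=\EE\prod_{j=1}^q\psi_\delta(y-X_j).
\]
By Fubini's theorem, the moment in question equals $\int J\,d\nu^q$. By
\eqref{duality}, we have $\zeta\cdot X_j=\langle U_{\omega^j}\Pi^T\zeta,t\rangle$
for $\zeta\in\R^k$. Note also that $|\Pi^T\zeta|=|\zeta|$. Let
$\rho=\delta\log(1/\delta)$. We estimate $J$ separately off and on $D_\rho$.

Fourier inversion and the formula for the Gaussian characteristic function give
\[
|J(\bom)|\le\delta^{-kq}\int_{(\R^k)^q}
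\exp\Bigl(-\frac1{2\delta^2}\Bigl\|\sum_{j=1}^qU_{\omega^j}\Pi^T\zeta_j\Bigr\|^2\Bigr)
\prod_{j=1}^q|\widehat\psi(\zeta_j)|\,d\zeta_1\cdots d\zeta_q .
\]
If $\bom\notin D_\rho$, the norm in the exponent exceeds $\rho$ wherever the
integrand is non-zero. Hence
\begin{equation}\label{nondegenerate}
|J(\bom)|=O\bigl(\delta^{-kq}e^{-\frac12\log^2(1/\delta)}\bigr)
=O(\delta^{q\alpha'})\qquad\text{for }\bom\notin D_\rho .
\end{equation}

For the second estimate, put
\[
L_j=\sum_{i<j}U_{\omega^i}(\R^d),\qquad\tau_j=\tau(\omega^j,L_j).
\]
Since $\dim L_j\le(q-1)d$, we may integrate over $\omega^q,\dots,\omega^1$ in turn
and use Lemma~\ref{firstblock} each time. This yields
\begin{equation}\label{productbound}
\int\prod_{j=1}^q\tau_j^{-\gamma}\,d\nu^q\le2^{(\gamma+1)q}.
\end{equation}
In particular, all $\tau_j$ are positive for $\nu^q$-almost all $\bom$. Fix such
an $\bom$. The vectors $X_1,\dots,X_{j-1}$ are functions of $Q_{L_j}t$.
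Conditioned on $Q_{L_j}t$, the vector $X_j$ is Gaussian, and $\zeta\cdot X_j$ has
variance
\[
\dist(U_{\omega^j}\Pi^T\zeta,L_j)^2\ge\tau_j^2|\zeta|^2 .
\]
The conditional density of $X_j$ is therefore at most $\tau_j^{-k}$, and so
\[
\EE\bigl(|\psi_\delta(y-X_j)|\bigm|Q_{L_j}t\bigr)\le\|\psi\|_1\,\tau_j^{-k}.
\]
Using this for $j=q,q-1,\dots,1$, we obtain
$|J(\bom)|\le\|\psi\|_1^q\prod_j\tau_j^{-k}$.

Now apply H\"older's inequality with exponent $\gamma/k>1$. By
\eqref{productbound} and Lemma~\ref{raredegenerate},
\[
\int_{D_\rho}|J|\,d\nu^q
\le\|\psi\|_1^q\Bigl(\int\prod_{j=1}^q\tau_j^{-\gamma}\,d\nu^q\Bigr)^{k/\gamma}
\nu^q(D_\rho)^{1-k/\gamma}
=O\bigl(\rho^{q(\gamma-k)/2}\bigr).
\]
This is $O(\delta^{q\alpha'})$, since $\alpha'<\frac12(\gamma-k)$. Together with
\eqref{nondegenerate}, this proves the proposition.
\end{proof}

Because $q$ is large, the estimate survives a union bound over all projections and
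all fibres.

\begin{proof}[Proof of Theorem~\ref{allprojections}]
Fix a positive integer $R$, and let $\Lambda$ be the set of
$(\Pi,y)\in\Proj_k\times\R^k$ with $|y|\le2R+1$. This is a bounded subset of
$\R^{kd+k}$. For $\delta=2^{-n}$, choose a $\delta^{k+1+\alpha}$-dense set
$\Lambda_\delta\subset\Lambda$ with
$O_R\bigl(\delta^{-(k+1+\alpha)(kd+k)}\bigr)$ elements.

As $q$ is even, Proposition~\ref{moment} and Markov's inequality give
\[
\PP\bigl(|g_\delta(\Pi,y)|>\delta^\alpha\bigr)
=O\bigl(\delta^{q(\alpha'-\alpha)}\bigr)
\]
for each $(\Pi,y)$. By \eqref{choiceq}, the probability that this happens at some
point of $\Lambda_\delta$ is $O_R(\delta)$. By the Borel--Cantelli lemma, almost
surely $|g_\delta|\le\delta^\alpha$ on $\Lambda_\delta$ for all large $n$.

Suppose in addition that $\|t\|\le R$. Then $K_t$ lies in the closed ball of
radius $2R$ about the origin, and $g_\delta$ is Lipschitz in $(\Pi,y)$ with
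constant $O_R(\delta^{-k-1})$. Hence $|g_\delta|=O_R(\delta^\alpha)$ on all of
$\Lambda$ for large $n$. If $|y|>2R+1$, then $y$ is at distance at least $1$ from
$\Pi(K_t)$, and the rapid decay of $\psi$ gives
$|g_\delta(\Pi,y)|=O(\delta^\alpha)$. Since $R$ was arbitrary, almost surely
\begin{equation}\label{uniform}
\sup_{n\ge1}\ \sup_{\Pi\in\Proj_k}\
2^{n\alpha}\|g_{2^{-n}}(\Pi,\cdot)\|_\infty<\infty .
\end{equation}

Fix $t$ satisfying \eqref{uniform}. The terms of \eqref{LP} are continuous in
$(\Pi,y)$ and the series converges uniformly. Its sum $F$ is therefore continuous,
and $F(\Pi,\cdot)$ is the density of $\Pi\mu_t$ for every $\Pi$. For non-integer
$\alpha$, the $C^\alpha$ norm of a function $f$ is comparable to
\[
\|\varphi*f\|_\infty+\sup_{n\ge1}2^{n\alpha}\|\psi_{2^{-n}}*f\|_\infty ,
\]
see \cite[Section 1.4]{G}. So \eqref{uniform} gives the uniform H\"older bound.
Finally, $\Pi(K_t)$ is the support of $\Pi\mu_t$, which is the closure of the open
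set $\{y:F(\Pi,y)>0\}$.
\end{proof}

\section{Tubes, slices and exceptional translations}\label{applications}

We begin with the two corollaries.

\begin{proof}[Proof of Corollary~\ref{tubes}]
Apply Theorem~\ref{allprojections} with $k=d-1$, $\sigma=s$ and
$\alpha=\frac14(s-k)$. A tube of width $w$ has the form $\Pi^{-1}(B(y,w))$ with
$\Pi\in\Proj_{d-1}$. Since $F$ is bounded, \eqref{tubebound} holds. If tubes of
widths $w_j$ cover $K_t$, then $1\le C\sum_jw_j^{d-1}$. Hence $K_t$ is not
tube-null.

For the second statement, take $r_i=N^{-1/s}$ for all $i$, with $N$ large, and let
the $O_i$ be arbitrary. They may all be the identity, or they may generate a dense
subgroup of $SO(d)$. Since $s<d$, we have $Nr_1^d\to0$ as $N\to\infty$. For large
$N$ there is thus a non-empty open set of $t$ for which the closed balls with
centres $t_i$ and radius $r_1$ are disjoint and lie in the open unit ball. These
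balls are the images of the closed unit ball under the maps $f_i$, so the strong
separation condition holds. Almost every $t$ in this open set gives an example.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{slices}]
Fix $\Pi$ and $y$, and let $S=K_t\cap\Pi^{-1}(y)$. The constants $c,C>0$ below do
not depend on $\Pi$ or $y$.

For $x\in K_t$ and $\rho\le1$, the ball $B(x,\rho/2)$ contains a set $f_u(K_t)$
with $r_u\ge c\rho$, so it has $\mu_t$-measure at least $c\rho^s$. The balls of
radius $\rho/2$ about the points of a maximal $\rho$-separated subset of $S$ are
disjoint and lie in $\Pi^{-1}(B(y,\rho))$. There are therefore at most
\[
C\rho^{k-s}\sup_{|y'-y|\le\rho}F(\Pi,y')
\]
such points. Letting $\rho\to0$ gives the upper bound.

For the lower bound, note that the measure $\Pi f_u\mu_t$ has the continuous
density
\[
F_u(y')=r_u^{-k}F\bigl(\Pi O_u,\,r_u^{-1}(y'-\Pi f_u(0))\bigr).
\]
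By self-similarity, $F_u=\sum_ip_iF_{ui}$ almost everywhere, and hence everywhere.
So there is a measure $\lambda$ on $\Sigma$, of total mass $F(\Pi,y)$, which gives
the cylinder $[u]$ the mass
\[
\lambda([u])=p_uF_u(y)\le\|F\|_\infty\,r_u^{s-k}.
\]
If $\lambda([u])>0$, then $y\in\Pi f_u(K_t)$. Therefore the image $\lambda'$ of
$\lambda$ under $x_t$ is carried by $S$.

By strong separation, $x_t$ is injective, so $\lambda'$ has no atoms. Moreover,
any $V\subset K_t$ with more than one point lies in a set $f_u(K_t)$ with
$r_u\le C\diam V$. Thus $\lambda'(V)\le C(\diam V)^{s-k}$, and the mass
distribution principle gives the lower bound.
\end{proof}

It remains to exhibit the exceptional translations.

\begin{proof}[Proof of Theorem~\ref{exceptions}]
(i) Identify the plane with $\mathbb C$. Let $\beta=(2+i)^m$ with $m$ large, and
let
\[
\mathcal D=\{a\in\Z[i]:|a|\le\tfrac14(|\beta|-1)\}.
\]
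Let $K$ be the attractor of the maps $z\mapsto(z+a)/\beta$, $a\in\mathcal D$.
These maps send the disc $\{|z|\le\frac14\}$ to disjoint subsets of itself. Hence
$K$ lies in this disc, the strong separation condition holds, and $K$ has
dimension $\log\#\mathcal D/\log|\beta|$. This tends to $2$ as $m\to\infty$. Since
$2+i$ and $2-i$ are non-associate primes of $\Z[i]$, no positive power of $\beta$
is real. So the rotations are dense, and the points $\theta_n=\beta^n/|\beta|^n$
are dense in the unit circle.

It follows that the set $G$ of unit complex numbers $\theta$ such that
\begin{equation}\label{resonance}
|\theta-\theta_n|<\tfrac14|\beta|^{-n}
\end{equation}
for infinitely many $n$ is a dense $G_\delta$ set. Fix $\theta\in G$ and consider
the projection $\Pi(z)=\re(\theta z)$. For every $n$ we have
$\beta^nK\subset\Z[i]+K$, so $\re(\beta^nz)$ is within $\frac14$ of an integer for
all $z\in K$. If \eqref{resonance} holds, then
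\[
\bigl||\beta|^n\Pi(z)-\re(\beta^nz)\bigr|\le\tfrac1{16}\qquad\text{for }z\in K .
\]
Thus $\Pi(K)$ misses all the intervals
$|\beta|^{-n}\bigl(j+\frac5{16},j+\frac{11}{16}\bigr)$, $j\in\Z$. As this happens
for arbitrarily large $n$, the set $\Pi(K)$ has no Lebesgue density point, and so
it has zero length. The preimages under $\Pi$ of open intervals covering $\Pi(K)$
are tubes covering $K$. Hence $K$ is tube-null.

(ii) The compact set $K_t$ depends continuously on $t$, and tubes are open. The
set of $t$ for which $K_t$ has a cover by tubes with $\sum_jw_j^{d-1}<\eps$ is
therefore open, and the set of $t$ for which $K_t$ is tube-null is a $G_\delta$
set. It suffices to show that this set contains every $t$ with rational
coordinates.

Given such a $t$, choose an integer $m\ge1$ with $mt_i\in\Z^d$ for all $i$. The
image $X$ of $mK_t$ in $\R^d/\Z^d$ is closed and is mapped into itself by
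$x\mapsto bx$. It is a proper subset, since its dimension is at most
$\log N/\log b<d$. By the main theorem of \cite{PSSW}, any such $X$, regarded as a
subset of the unit cube, is tube-null. Finitely many translates of $X$ cover
$mK_t$, so $K_t$ is tube-null.
\end{proof}

\end{document}
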